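\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[semicolon]{natbib}
\usepackage[colorlinks,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Minimax Rate for the Conditional Mean Operator under the Bandable Covariance Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regression of one block of a Gaussian vector on the preceding block when the joint covariance matrix is bandable.
Lee, Lee and Lee introduced the blockwise tapering estimator for this problem and stated that it attains the minimax rate $n^{-2\alpha/(2\alpha+1)}$ under the squared spectral norm loss.
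We give a short, self-contained proof, in which the normal equations are used once to localize the regression coefficient and once to bound the estimation error.
The resulting risk bound is stronger than the original one: it holds for every block size that is at least the tapering bandwidth.
It also shows that the ordinary tapering estimator is minimax optimal when $\log p=o(n)$, and it extends to post-processed posteriors.
We give a short proof of the matching lower bound as well, and show that a condition on the number of responses, implicit in the original proof, cannot be omitted.
\end{abstract}

\section{Introduction}

Suppose a covariate vector $X\in\bbR^{p_0}$ and a response vector $Y\in\bbR^q$ are jointly normal with mean zero and covariance matrix $\Sigma_0$ of dimension $p=p_0+q$. Then
\[
Y=\Psi_0X+\xi,\qquad \Psi_0=\Sigma_{0,YX}\Sigma_{0,XX}^{-1},
\]
with $\xi$ independent of $X$. The coefficient matrix $\Psi_0$ is known as the \emph{conditional mean operator}. When the variables are ordered, for instance in time, it is natural to assume that $\Sigma_0$ is bandable \citep{bickel2008}, meaning that its entries decay at a polynomial rate, indexed by $\alpha$, away from the diagonal. For the estimation of $\Sigma_0$ itself from $n$ observations, \citet{cai2010} showed that tapering the sample covariance at bandwidth $k$ gives a squared spectral norm risk of order $k^{-2\alpha}+(k+\log p)/n$, and that the best choice of $k$ is minimax optimal.

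\citet{lee2021} considered the estimation of $\Psi_0$. Their \emph{blockwise tapering estimator} keeps only the $2\lfloor ak\log k\rfloor$ covariates nearest to the responses. Their main theorem is a risk bound for this estimator without the term $\log p/n$, and they match it with a lower bound of order $n^{-2\alpha/(2\alpha+1)}$. The proof of the upper bound passes through ten lemmas. It compares the inverses of the true, tapered, truncated and estimated covariance matrices, and it relies on the decay theorem of \citet{demko1984} and on the risk bound of \citet{cai2010}. We are not aware of another proof. Theorem numbers below refer to the arXiv version of their paper.

In this paper, we prove the result without comparing any two inverses. The matrix $G=(-\Psi_0,I_q)$ satisfies the normal equations, which say that $G\Sigma_0$ vanishes in the covariate columns. We use this fact twice. First, it gives a contraction inequality, from which the part of $\Psi_0$ outside the last $k$ columns has norm $O(k^{-\alpha})$. Second, it gives an exact formula for the estimation error, whose leading random term involves only $3k$ of the variables. This explains the absence of $\log p$. The only outside tools in the upper bound are the moments of a chi-square variable and a net on the sphere.

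The argument gives more than the original theorem. The factor $\log k$ in the block size and the tuning constant $a$ are not needed. The block may even contain all the covariates, so the ordinary tapering estimator, which \citet{lee2021} describe as sub-optimal on the basis of an upper bound, is in fact optimal in their regime $\log p=o(n)$. We also reprove their lower bound and their Bayesian bounds. Each of these needs one correction, a condition on $q$ and a term for the prior bias respectively, and we show that the statements are false without it.

Several of the ingredients have earlier sources. That polynomial decay is inherited by inverses goes back to \citet{jaffard1990}, and our Theorem \ref{thm:decay} is a finite-dimensional relative of Theorem 1.2 of \citet{grochenig2010}, which is proved by Banach algebra methods. The contraction $I-\gamma\Sigma_0$ is the one in the Neumann series of \citet{bickel2010}. In place of a series, we absorb a weighted supremum, a device familiar from elliptic regularity theory. Comparing a truncated predictor with the full one through the normal equations is in the spirit of \citet{baxter1962}. Blocks of size $O(k)$ were inverted by \citet{hu2017} and \citet{liu2020} under decay assumptions on the precision matrix or its Cholesky factor. The representation of the taper, the net argument and the shape of the least favourable family are adapted from \citet{cai2010}.

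Section \ref{sec:freq} defines the estimators and states the upper and lower bounds. Section \ref{sec:bayes} treats the post-processed posteriors, and Section \ref{sec:disc} is a discussion. Appendix \ref{app:main} contains the complete proofs of the main theorems. The Bayesian bound and the counterexamples are proved in Appendix \ref{app:other}.

\section{Blockwise tapering estimator and minimax analysis}\label{sec:freq}

\subsection{Notation}

We write $\|A\|$ for the spectral norm of a matrix, $A_{JK}$ for its submatrix with rows in $J$ and columns in $K$, and $A_{\cdot J}$ for its columns in $J$. As subscripts, $X$ and $Y$ stand for $\{1,\dots,p_0\}$ and $\{p_0+1,\dots,p\}$. An \emph{interval} is a set of consecutive indices. We put $x_+=x\vee0$ and $\|U\|_{L^r}=(E|U|^r)^{1/r}$.

For $\alpha,M>0$ and $0<M_1<M_0$, the bandable class $\calF_\alpha$ consists of the symmetric $p\times p$ matrices $\Sigma=(\sigma_{ij})$ whose eigenvalues lie in $[M_1,M_0]$ and which satisfy
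\begin{equation}\label{eq:class}
\max_j\sum_{i:\,|i-j|\ge t}|\sigma_{ij}|\le Mt^{-\alpha}
\end{equation}
for all integers $t\ge1$, and hence for all real $t>0$.\footnote{The defining display in \citet{lee2021} shows a sum over all pairs $(i,j)$. They identify the class with that of \citet{bickel2008} and \citet{cai2010}, and their lower bound construction uses \eqref{eq:class}. The literal reading gives a smaller class, on which our upper bounds hold a fortiori and the lower bound can fail (Remark \ref{rem:class}).}
The positive constants $C$, $c$ and $\lambda$ depend only on $M$, $M_0$, $M_1$ and $\alpha$, and $C$ may change from line to line.

The tapering function of \citet{cai2010} is $T_k(A)=(w_{ij}a_{ij})$, where
\begin{equation}\label{eq:weights}
w_{ij}=2\Big(1-\frac{|i-j|}{k}\Big)_+-\Big(1-\frac{|i-j|}{k/2}\Big)_+ .
\end{equation}
These weights equal one for $|i-j|\le k/2$ and decrease linearly to zero at $|i-j|=k$.

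\subsection{Blockwise tapering estimator}

Let $Z_1,\dots,Z_n$ be independent $N_p(0,\Sigma_0)$ vectors and $S_n=n^{-1}\sum_iZ_iZ_i^T$. The estimand is $\Psi_0=\psi(\Sigma_0)$, where $\psi(\Sigma)=\Sigma_{YX}\Sigma_{XX}^{-1}$.

Fix a bandwidth $k$, a block size $b\le p_0$ and an adjustment parameter $\epsilon>0$, and let $J=\{p_0-b+1,\dots,p_0\}$. Given a symmetric matrix $S$ and an interval $V\supset J$, put $T=T_k(S)$ and define the $q\times p_0$ matrix $\hat\Psi(S)$ by
\begin{equation}\label{eq:est}
\hat\Psi(S)_{\cdot J}=T_{YJ}(T_{JJ}+\delta I_b)^{-1},\qquad \delta=\{\epsilon-\lmin(T_{VV})\}_+,
\end{equation}
with all other columns equal to zero. This covers both estimators of \citet{lee2021}:
\begin{itemize}
\item for $V=J$, $\hat\Psi(S_n)$ is the \emph{blockwise tapering estimator} $\phi(S_n;b,\epsilon)$;
\item for $b=p_0$ and $V=\{1,\dots,p\}$, it is the \emph{tapering estimator} $\psi\{T_k(S_n)+\delta I_p\}$.
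\end{itemize}
The next theorem measures what is lost by discarding remote covariates.

\begin{theorem}\label{thm:decay}
Suppose $\Sigma_0\in\calF_\alpha$ and $1\le k\le p_0$. The submatrix formed by the first $p_0-k$ columns of $\Psi_0$ has spectral norm at most $Ck^{-\alpha}$.
\end{theorem}
See Appendix \ref{app:decay} for the proof.

\subsection{Minimax analysis of the blockwise tapering estimator}

We assume that the tuning parameters satisfy
\begin{equation}\label{eq:cond}
k\le b\le p_0,\qquad k/2\ge\{4M/\lmin(\Sigma_0)\}^{1/\alpha}.
\end{equation}

\begin{theorem}\label{thm:upper}
There exist $C$ and $\lambda$ with the following property. If $\Sigma_0\in\calF_\alpha$, \eqref{eq:cond} holds and $3k\le\lambda n$, then for every $\epsilon>0$,
\[
E_{\Sigma_0}\|\hat\Psi(S_n)-\Psi_0\|^2\le C\Big\{k^{-2\alpha}+\frac kn+\epsilon^2+\frac{|V|e^{-\lambda n}}{\epsilon^2}\Big\}.
\]
Here $|V|=b$ for the blockwise tapering estimator and $|V|=p$ for the tapering estimator.
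\end{theorem}
The proof is in Appendix \ref{app:upper}.

The main theorem of \citet[Theorem 2.4]{lee2021} is a special case. It takes $b=2\lfloor ak\log k\rfloor$ and assumes $4k\le b<p_0$, $\lfloor k/2\rfloor>\{4M/\lmin(\Sigma_0)\}^{1/\alpha}$, $k\vee\log p=o(n)$ and $\epsilon=O(1)$. It asserts that, for some constants $\tau,\lambda'>0$ and all large $n$ and $k$, the risk is at most
\begin{equation}\label{eq:original}
C\Big\{k^{-2\{\alpha\wedge(a\tau-1)\}}+\frac kn+\epsilon^2+\frac{p^{1/2}5^{k/2}e^{-\lambda'n}}{\epsilon^2}\Big\}.
\end{equation}
These assumptions imply \eqref{eq:cond}, and for large $n$ they give $3k\le\lambda n$ and $be^{-\lambda n}\le e^{-\lambda n/2}$. Thus Theorem \ref{thm:upper} yields \eqref{eq:original} with $\lambda'=\lambda/2$ and any $\tau$. In the same way it yields their Theorem 2.2 on the tapering estimator, with the term $\log p/n$ removed.

We turn to the lower bound, in which the infimum is over all estimators.

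\begin{theorem}\label{thm:lower}
For every $n$ and every integer $1\le k\le p_0\wedge q$,
\[
\inf_{\tilde\Psi}\sup_{\Sigma_0\in\calF_\alpha}E_{\Sigma_0}\|\tilde\Psi-\psi(\Sigma_0)\|^2\ge c\Big(\frac kn\wedge k^{-2\alpha}\Big).
\]
\end{theorem}
The proof is in Appendix \ref{app:lower}.

Suppose $p_0\wedge q\ge n^{1/(2\alpha+1)}$, and choose $k=\lceil n^{1/(2\alpha+1)}\rceil$ and $\epsilon=n^{-1/2}$. By Theorems \ref{thm:upper} and \ref{thm:lower}, the minimax rate is $n^{-2\alpha/(2\alpha+1)}$. The blockwise tapering estimator attains it for every $b\in[k,p_0]$ with $\log b=o(n)$, and the tapering estimator attains it whenever $\log p=o(n)$.

Theorem 2.5 of \citet{lee2021} states the lower bound under the sole dimension condition $p_0>\gamma n^{1/(2\alpha+1)}$, but its proof perturbs $k\asymp n^{1/(2\alpha+1)}$ response coordinates and so needs $q\ge k$. Under that condition it follows from Theorem \ref{thm:lower}. Without a condition on $q$ it is false.

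\begin{proposition}\label{prop:q}
Let $q=1$, $p=n$ and $M<M_1$. For large $n$, the minimax risk is at most $C(\log n/n)^{(2\alpha+1)/(2\alpha+2)}$, which is $o(n^{-2\alpha/(2\alpha+1)})$.
\end{proposition}
See Appendix \ref{app:q} for the proof.

\section{Blockwise tapering post-processed posterior}\label{sec:bayes}

Let $IW_p(A,\nu)$, $\nu>2p$, denote the inverse-Wishart distribution with density proportional to $|\Sigma|^{-\nu/2}\exp\{-\mathrm{tr}(\Sigma^{-1}A)/2\}$. Under the prior $IW_p(A_n,\nu_n)$, the posterior is $IW_p(A_n+nS_n,\nu_n+n)$. The blockwise tapering and tapering \emph{post-processed posteriors} of \citet{lee2021} are the laws of $\hat\Psi(\Sigma)$ for a posterior draw $\Sigma$, with the two choices of $b$ and $V$ above. Their \emph{P-risk} is $E\|\hat\Psi(\Sigma)-\Psi_0\|^2$, where the expectation is over both the data and the draw.

\begin{theorem}\label{thm:bayes}
There exist $C$ and $\lambda$ with the following property. If $\Sigma_0\in\calF_\alpha$, \eqref{eq:cond} holds, $3k\le\lambda n$, $\nu_n-2p\le n$ and $\|A_n\|\le M_1n/24$, then for every $\epsilon>0$,
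\[
E\|\hat\Psi(\Sigma)-\Psi_0\|^2\le C\Big\{k^{-2\alpha}+\frac kn+\frac{\|A_n\|^2}{n^2}+\epsilon^2+\frac{|V|e^{-\lambda n}}{\epsilon^2}\Big\}.
\]
\end{theorem}
The proof is in Appendix \ref{app:bayes}.

By Jensen's inequality, the P-risk is at least the risk of the mean of the post-processed posterior, so Theorem \ref{thm:lower} applies to it. With the tuning of Section \ref{sec:freq}, both procedures therefore attain the minimax rate if $\|A_n\|^2=O(kn)$. Theorems 3.1 and 3.2 of \citet{lee2021} assume only $\|A_n\|=o(n)$ and have no term $\|A_n\|^2/n^2$. Remark \ref{rem:prior} shows that this term cannot be dropped.

\section{Discussion}\label{sec:disc}

The tapered covariance matrix enters the error of $\hat\Psi$ in two ways. Its entries near the boundary between covariates and responses determine the rate. The remaining entries matter only through a lower bound on the smallest eigenvalue, which fails with exponentially small probability when $\log|V|=o(n)$. Discarding remote covariates thus removes the need for a condition on $p$, but it does not improve the rate when $\log p=o(n)$. This agrees with Tables 1 and 2 of \citet{lee2021}, where the two estimators have the same errors to the reported precision. We have not determined the minimax rate for $q=o(n^{1/(2\alpha+1)})$.

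\appendix

\section{Proofs of main theorems}\label{app:main}

Let $G=(-\Psi_0,I_q)\in\bbR^{q\times p}$. The definition of $\Psi_0$ gives
\begin{equation}\label{eq:normal}
(G\Sigma_0)_{\cdot X}=0,\qquad \|G\|\le1+M_0/M_1 .
\end{equation}
For real $t>0$, let $Q_t$ be the $p\times p$ diagonal projection onto the coordinates $j\le p_0-t$. The spectral norm of a matrix is at most its largest absolute row or column sum. Hence, writing $\Sigma_0=(\sigma_{ij})$, \eqref{eq:class} implies
\begin{equation}\label{eq:schur}
\|N\|\le Mt^{-\alpha}\quad\text{whenever}\quad |N_{ij}|\le|\sigma_{ij}|\,\ind(|i-j|\ge t)\text{ for all }i,j.
\end{equation}

\subsection{Proof of Theorem \ref{thm:decay}}\label{app:decay}

\begin{proof}
We have to show $\|GQ_k\|\le Ck^{-\alpha}$. Let $R=I_p-\Sigma_0/M_0$, so that $\|R\|\le\rho:=1-M_1/M_0\in(0,1)$, and define $\beta\in(0,1)$ by $\beta^\alpha=\rho^{1/2}$. By \eqref{eq:normal},
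\[
GQ_t=GRQ_t=GQ_{\beta t}RQ_t+G(I_p-Q_{\beta t})RQ_t .
\]
A nonzero entry of $(I_p-Q_{\beta t})RQ_t$ has $i-j>(1-\beta)t$ and equals $-\sigma_{ij}/M_0$. Thus \eqref{eq:schur} gives
\[
\|GQ_t\|\le\rho\|GQ_{\beta t}\|+Ct^{-\alpha}.
\]
The supremum $L=\sup_{t>0}t^\alpha\|GQ_t\|$ is finite because $Q_t=0$ for $t\ge p_0$. Multiplying the last inequality by $t^\alpha$, we get $L\le\rho\beta^{-\alpha}L+C=\rho^{1/2}L+C$. Therefore $L\le C/(1-\rho^{1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We use three lemmas. The first and the third are standard \citep[cf.][Lemmas 1--3]{cai2010}, and we include their proofs. The second is the deterministic error bound.

\begin{lemma}\label{lem:taper}
For a matrix $D$ and an interval $V$, we have $\|T_k(D)_{VV}\|\le3\max_K\|D_{KK}\|$, where $K$ ranges over the intervals in $V$ with $|K|\le k$.
\end{lemma}
\begin{proof}
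For $h\in\{k,k/2\}$, cut the real line into half-open cells of length $h$ with a uniformly random offset. Keep an entry of $D_{VV}$ if its two indices lie in the same cell, and set it to zero otherwise. The result is block diagonal, so its norm is at most $\max_K\|D_{KK}\|$. Its expectation has entries $(1-|i-j|/h)_+D_{ij}$ and obeys the same bound. Now apply \eqref{eq:weights}.
\end{proof}

Let $W=\{p_0-2k+1,\dots,p_0+k\}\cap\{1,\dots,p\}$, and let $\calK$ consist of $W$ and the intervals of $k$ indices in $V$. There are at most $2|V|$ sets in $\calK$, each with at most $3k$ elements. For a symmetric matrix $S$, put
\[
\Delta_K=\|(S-\Sigma_0)_{KK}\|,\qquad \Delta=\max_{K\in\calK}\Delta_K,\qquad x_0=M_1/12 .
\]

\begin{lemma}\label{lem:det}
Suppose $\Sigma_0\in\calF_\alpha$ and \eqref{eq:cond} holds. For every symmetric $S$ and every $\epsilon>0$,
\[
\|\hat\Psi(S)-\Psi_0\|\le C\big\{k^{-\alpha}+\Delta_W+\epsilon+\epsilon^{-1}\Delta\,\ind(\Delta>x_0)\big\}.
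\]
\end{lemma}
\begin{proof}
Write $G_k=G(I_p-Q_k)=(-H,I_q)$, so that $H$ is $\Psi_0$ with its first $p_0-k$ columns set to zero. By Theorem \ref{thm:decay}, $\|H-\Psi_0\|=\|GQ_k\|\le Ck^{-\alpha}$. Since $b\ge k$, both $H$ and $\hat\Psi=\hat\Psi(S)$ vanish outside the columns $J$. With $B=T_{JJ}+\delta I_b$, definition \eqref{eq:est} gives
\[
(\hat\Psi-H)_{\cdot J}B=T_{YJ}-H_{\cdot J}T_{JJ}-\delta H_{\cdot J}=(G_kT)_{\cdot J}-\delta H_{\cdot J},
\]
and \eqref{eq:normal} gives
\[
(G_kT)_{\cdot J}=\big[G_kT_k(S-\Sigma_0)+G_k\{T_k(\Sigma_0)-\Sigma_0\}-GQ_k\Sigma_0\big]_{\cdot J}.
\]
The first term involves only the entries of $T_k(S-\Sigma_0)$ with $i>p_0-k$, $j\le p_0$ and $|i-j|<k$. These have $i,j\in W$, so its norm is at most $3\|G\|\Delta_W$ by Lemma \ref{lem:taper}. The other two terms have norm at most $Ck^{-\alpha}$, by Theorem \ref{thm:decay} and because $\|T_k(\Sigma_0)-\Sigma_0\|\le M(k/2)^{-\alpha}$ by \eqref{eq:schur}. Hence
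\begin{equation}\label{eq:key}
\|\hat\Psi-\Psi_0\|\le Ck^{-\alpha}+C\|B^{-1}\|(k^{-\alpha}+\Delta_W+\delta).
\end{equation}

Let $\ell=\lmin(T_{VV})$. We have $\lmin(B)\ge\ell+\delta=\ell\vee\epsilon$, and Lemma \ref{lem:taper} and \eqref{eq:cond} give
\[
\ell\ge\lmin(\Sigma_0)-M(k/2)^{-\alpha}-3\Delta\ge3M_1/4-3\Delta .
\]
If $\Delta\le x_0$, then $\|B^{-1}\|\le2/M_1$ and $\delta\le\epsilon$, and the claim follows from \eqref{eq:key}. If $\Delta>x_0$, then $\|B^{-1}\|\le1/\epsilon$ and $\delta\le\epsilon+3\Delta$, so \eqref{eq:key} is at most $C(1+\Delta/\epsilon)$. The claim follows again, since $\epsilon+\Delta/\epsilon\ge2x_0^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $C_0,x>0$, and let $D$ be a random symmetric matrix such that
\begin{equation}\label{eq:mom}
\|v^TDv\|_{L^r}\le C_0(r/n)^{1/2}\quad\text{for all unit vectors $v$ and integers }2\le r\le n/8 .
\end{equation}
Put $\lambda=\{x/(18eC_0)\}^2\wedge(1/8)$. If $d$ is an integer with $2\le d\le\lambda n$ and $|K|\le d$, then
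\[
E\|D_{KK}\|^2\le(18C_0)^2\,\frac dn,\qquad E\big\{\|D_{KK}\|^2\,\ind(\|D_{KK}\|>x)\big\}\le x^2e^{1-\lambda n}.
\]
\end{lemma}
\begin{proof}
The unit sphere of $\bbR^K$ has a $1/4$-net with at most $9^d$ points, and $\|D_{KK}\|$ is at most twice the maximum of $|v^TDv|$ over this net \citep[Lemmas 5.2 and 5.4]{vershynin2012}. For integers $d\le r\le n/8$, bounding the maximum by a sum gives
\begin{equation}\label{eq:net}
E\|D_{KK}\|^r\le9^d\{2C_0(r/n)^{1/2}\}^r\le\{18C_0(r/n)^{1/2}\}^r .
\end{equation}
The first claim follows with $r=d$. With $r=\lfloor\lambda n\rfloor$, the second expectation is at most $x^2E(\|D_{KK}\|/x)^r\le x^2e^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We recall the chi-square moment bound
\begin{equation}\label{eq:chi}
\|\chi^2_m/m-1\|_{L^r}\le C(r/m)^{1/2},\qquad 2\le r\le m,
\end{equation}
which holds for real $m$ with an absolute constant \citep[Section 2.4]{boucheron2013}. Since $v^TS_nv$ is distributed as $(v^T\Sigma_0v)\chi^2_n/n$, the matrix $D=S_n-\Sigma_0$ satisfies \eqref{eq:mom} with $C_0$ depending only on $M_0$. Lemma \ref{lem:det} with $S=S_n$ gives
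\begin{equation}\label{eq:final}
E\|\hat\Psi(S)-\Psi_0\|^2\le C\Big[k^{-2\alpha}+E\Delta_W^2+\epsilon^2+\epsilon^{-2}\sum_{K\in\calK}E\{\Delta_K^2\,\ind(\Delta_K>x_0)\}\Big].
\end{equation}
By Lemma \ref{lem:net} with $d=3k$ and $x=x_0$, we have $E\Delta_W^2\le Ck/n$, and the sum is at most $C|V|e^{-\lambda n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We use Assouad's method on a family in which the noise does not depend on the parameter, so that only normal means have to be compared.

\begin{proof}
Put
\[
\bar M=\frac{M_0+M_1}{2},\qquad c_0=\frac{M\wedge(M_0-\bar M)}{2^{\alpha+1}\bar M}<1,\qquad h=n^{-1/2}\wedge c_0k^{-\alpha-1/2}.
\]
Let $u\in\bbR^{p_0}$ be the unit vector whose last $k$ entries equal $k^{-1/2}$, and let $\theta$ range over $\Theta=\{-1,1\}^k\times\{0\}^{q-k}$. Consider the model
\[
Y=h\theta u^TX+\xi,\qquad (X,\xi)\sim N_p(0,\bar MI_p),
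\]
and let $\Sigma_\theta$ be the covariance matrix of $(X,Y)$. Then $\psi(\Sigma_\theta)=h\theta u^T$.

The matrix $\Sigma_\theta-\bar MI_p$ is supported on a principal block of $2k$ consecutive indices, and its entries have absolute value at most $\bar M(hk^{-1/2}\vee h^2)\le\bar Mc_0k^{-\alpha-1}$. Its absolute column sums are therefore at most $\{M\wedge(M_0-\bar M)\}(2k)^{-\alpha}$. This gives the eigenvalue bounds, and \eqref{eq:class} for $t<2k$. For $t\ge2k$ the sum in \eqref{eq:class} vanishes. Thus $\Sigma_\theta\in\calF_\alpha$.

For an estimator $\tilde\Psi$, let $g=\tilde\Psi u$ and $\mathcal R_j(\theta)=E_\theta(g_j-h\theta_j)^2$. Its risk at $\Sigma_\theta$ is at least $\sum_{j\le k}\mathcal R_j(\theta)$. Let $f_\theta$ be the joint density of the sample, and let $\theta'$ be $\theta$ with the sign of coordinate $j\le k$ reversed. Two normal laws with variance $\bar M$ and means differing by $\mu$ have Hellinger affinity $\exp\{-\mu^2/(8\bar M)\}$. Conditioning on the covariates and using Jensen's inequality, we get
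\[
\int(f_\theta f_{\theta'})^{1/2}=E\exp\Big\{-\frac{h^2}{2\bar M}\sum_{i=1}^n(u^TX_i)^2\Big\}\ge e^{-nh^2/2}\ge e^{-1/2}.
\]
Multiply $2h\le|g_j-h\theta_j|+|g_j-h\theta'_j|$ by $(f_\theta f_{\theta'})^{1/2}$ and integrate. The Cauchy--Schwarz inequality gives $2he^{-1/2}\le\mathcal R_j(\theta)^{1/2}+\mathcal R_j(\theta')^{1/2}$, and so $\{\mathcal R_j(\theta)+\mathcal R_j(\theta')\}/2\ge h^2/e$. Averaging over $\Theta$ and summing over $j$, the maximal risk is at least $kh^2/e=e^{-1}\{(k/n)\wedge c_0^2k^{-2\alpha}\}$.
\end{proof}

\section{Proofs of the remaining results}\label{app:other}

Nothing in this appendix is used in Appendix \ref{app:main}.

\subsection{Proof of Theorem \ref{thm:bayes}}\label{app:bayes}

\begin{proof}
Let $m=n+\nu_n-2p\in(n,2n]$ and $S=(m/n)\Sigma$. Multiplying both $\Sigma$ and $\epsilon$ by $m/n\in(1,2]$ leaves \eqref{eq:est} unchanged, so it suffices to bound the right side of \eqref{eq:final} for this $S$.

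If $\Sigma\sim IW_p(A,\nu)$ and $v\ne0$, then $v^TAv/v^T\Sigma v\sim\chi^2_{\nu-2p}$ \citep[Section 3.4]{gupta2000}. For a unit vector $v$, put $s_0=v^T\Sigma_0v$ and $s_1=v^TA_nv/n$. Then $v^TSv=(s_0U+s_1)/U'$, where $U\sim\chi^2_n/n$ and $U'\sim\chi^2_m/m$. The matrix $D=S-\Sigma_0-A_n/n$ thus satisfies
\[
v^TDv=\{s_0(U-1)+(s_0+s_1)(1-U')\}/U'.
\]
For integers $2\le r\le n/8$, we have $E(U')^{-2r}=\prod_{j=1}^{2r}m/(m-2j)\le2^{2r}$. By the Cauchy--Schwarz inequality and \eqref{eq:chi}, $D$ satisfies \eqref{eq:mom} with $C_0$ depending only on $M_0$. Since $\|A_n\|/n\le x_0/2$,
\[
\Delta_K\le\|D_{KK}\|+\|A_n\|/n,\qquad \Delta_K\,\ind(\Delta_K>x_0)\le2\|D_{KK}\|\,\ind(\|D_{KK}\|>x_0/2).
\]
Inserting these bounds in \eqref{eq:final} and applying Lemma \ref{lem:net} with $d=3k$ and $x=x_0/2$ completes the proof.
\end{proof}

\begin{remark}\label{rem:prior}
Take $p=n$, $p_0=\lfloor n/2\rfloor$, $\nu_n=2p+1$, $\Sigma_0=\bar MI_p$ and $A_n=nh_n(I_p+zz^T)$, where $h_n=1/\log n$ and $z$ is the indicator vector of $\{p_0,p_0+1\}$. Then $\|A_n\|=o(n)$ and $\Psi_0=0$. For large $n$, the matrix $\Sigma_1=\Sigma_0+A_n/n$ lies in $\calF_\alpha$, and $\|\psi(\Sigma_1)\|=h_n/(\bar M+2h_n)$. Let $k=\lceil n^{1/(2\alpha+1)}\rceil$ and $\epsilon=n^{-1/2}$. Since $S-\Sigma_1=D$, Lemma \ref{lem:det} with $\Sigma_1$ in place of $\Sigma_0$ and Lemma \ref{lem:net} give $E\|\hat\Psi(\Sigma)-\psi(\Sigma_1)\|^2\le Cn^{-2\alpha/(2\alpha+1)}$ for every $b\in[k,p_0]$. The P-risk is therefore of exact order $(\log n)^{-2}$, which is the order of $\|A_n\|^2/n^2$.
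\end{remark}

\subsection{Proof of Proposition \ref{prop:q}}\label{app:q}

\begin{proof}
Let $\tilde\Sigma$ be a measurably chosen point of the compact set $\calF_\alpha$ nearest to $S_n$ in the entrywise maximum norm. The entries of $D=\tilde\Sigma-\Sigma_0$ are bounded by $\eta=2\max_{i,j}|(S_n-\Sigma_0)_{ij}|$. Apply \eqref{eq:net} to $S_n-\Sigma_0$ with $d=2$ and $r=\lceil\log n\rceil$, and sum over the pairs $(i,j)$. This gives $E\eta^2\le C\log n/n$. By \eqref{eq:class}, each row of $D$ has squared Euclidean norm at most $2t\eta^2+2M\eta t^{-\alpha}$, for every integer $t\ge1$.

Here $\Psi_0$ and $G$ are row vectors. Isolating the diagonal terms in $\Psi_0\Sigma_{0,XX}=\Sigma_{0,YX}$ and using \eqref{eq:class} with $t=1$ gives $M_1\|\Psi_0\|_1\le M+M\|\Psi_0\|_1$ for the vector $\ell_1$ norm. As $M<M_1$, we get $\|G\|_1\le C$. By \eqref{eq:normal},
\begin{equation}\label{eq:plug}
\psi(\tilde\Sigma)-\Psi_0=(GD)_{\cdot X}\tilde\Sigma_{XX}^{-1}.
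\end{equation}
The risk of $\psi(\tilde\Sigma)$ is thus at most $C\{t\log n/n+t^{-\alpha}(\log n/n)^{1/2}\}$. Choose $t=\lceil(n/\log n)^{1/(2\alpha+2)}\rceil$.
\end{proof}

\begin{remark}\label{rem:class}
Suppose \eqref{eq:class} is replaced by a sum over all pairs $(i,j)$, and let $p=n$ with any $q$. Define $\tilde\Sigma$ as above over this smaller class. The diagonal part of $D$ has norm at most $\eta$, and its off-diagonal part has squared Frobenius norm at most $2M\eta$. By \eqref{eq:plug}, the risk is $O\{(\log n/n)^{1/2}\}$, which is $o(n^{-2\alpha/(2\alpha+1)})$ for $\alpha<1/2$. The lower bound must therefore be read with the class \eqref{eq:class}.
\end{remark}

\end{document}
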